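\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E_{\alpha,V}}
\newcommand{\D}{\mathscr D_{\alpha,V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title[Characterizations of Functional Inequalities]{Characterizations of Functional Inequalities for Nonlocal Dirichlet Forms with Finite Range Jumps or Large Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2)$, and let $\mu(dx)=C_Ve^{-V(x)}dx$ be a probability measure on $\R^d$ with $V$ locally bounded. With no further assumption on $V$, we determine when the $\alpha$-stable-like Dirichlet forms with finite range jumps or large jumps satisfy the Poincar\'e and super Poincar\'e inequalities.

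For jumps of size at most $1$, the Poincar\'e inequality holds if and only if, for some $\ell<2$, passing to the $\ell$-neighbourhood multiplies the measure of every set of measure at most $1/2$ by at least a fixed factor greater than $1$. The super Poincar\'e inequality holds if and only if $\mu(B(x,r))/\mu(B(x,1+2r))\to0$ as $|x|\to\infty$ for all small $r$. We also find its optimal rate function, up to constants independent of $V$. For jumps of size greater than $1$, and for the untruncated form, the Poincar\'e inequality holds if and only if $\mu(B(x,1))=O(|x|^{-d-\alpha})$. These results replace the sufficient conditions of X.~Chen and J.~Wang, and of F.-Y.~Wang and J.~Wang, by necessary and sufficient ones.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Fix $\alpha\in(0,2)$ and a locally bounded Borel function $V$ on $\R^d$ with $e^{-V}\in L^1(dx)$. Let $\mu(dx)=C_Ve^{-V(x)}dx$ be the associated probability measure. We study the forms
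\begin{align*}
\E(f,f)&:=\frac12\iint_{\{|x-y|\le1\}}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu(dx),\\
\D(f,f)&:=\frac12\iint_{\{|x-y|>1\}}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu(dx),
\end{align*}
and their sum $D_{\alpha,V}$, for $f\in C_b^\infty(\R^d)$. A form $Q$ satisfies the \emph{Poincar\'e inequality} if $\Var_\mu(f)\le CQ(f,f)$ for some $C$ and all $f$. It satisfies the \emph{super Poincar\'e inequality} if
\[
\mu(f^2)\le sQ(f,f)+\beta(s)\mu(|f|)^2,\qquad s>0,
\]
for some finite function $\beta$. The optimal rate function is
\[
\beta_*(s):=\sup_{f\ne0}\frac{\mu(f^2)-sQ(f,f)}{\mu(|f|)^2}\in[1,\infty],
\]
which is non-increasing in $s$. By mollification and dominated convergence, nothing changes if $f$ ranges over bounded Lipschitz functions. We use this class throughout.

Our starting point is the work of Chen and Wang \cite{CW}. Put
\[
\mathcal R(x):=\frac{\inf_{|x|-1\le|z|\le|x|-1/2}e^{-V(z)}}{\sup_{|x|\le|z|\le|x|+1}e^{-V(z)}}.
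\]
By \cite[Theorem 1.1]{CW}, $\E$ satisfies the Poincar\'e inequality if
\begin{equation}\label{old1}
\liminf_{|x|\to\infty}\mathcal R(x)>\alpha^{-1}2^{2d+1}(e+e^{1/2})(2^\alpha-1),
\end{equation}
and the super Poincar\'e inequality, with an explicit rate, if $\mathcal R(x)\to\infty$. By \cite[Theorem 1.4]{CW}, $\D$ never satisfies the super Poincar\'e inequality, and it satisfies a weighted Poincar\'e inequality if
\begin{equation}\label{old2}
\liminf_{|x|\to\infty}|x|^{-d-\alpha}e^{V(x)}>0.
\end{equation}

Sufficient conditions for $D_{\alpha,V}$ and its tempered versions are given in \cite{MRS,WW,CW2,JW}. Perturbation theorems, including ones for finite range jumps, are in \cite{CWW}. For the finite range Poincar\'e inequality, the closest result is that of Gressman \cite{Gr}. Roughly, he assumes that on a substantial part of each distant unit ball the density exceeds its value at the centre by a fixed factor. This already covers $V(x)=\lambda|x|$ for every $\lambda>0$. Relations between functional inequalities and isoperimetric inequalities for jump forms are studied in \cite{LS,WW2}, and for graphs with a measure on the vertices in \cite{LSZ}. To our knowledge, no necessary and sufficient condition on a general $\mu$ of the kind given below was known for any of the three forms.

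Two features of the approach in \cite{CW} stand in the way of such a condition.
\begin{itemize}
\item[(1)] A radial Lyapunov function leads to pointwise and radial assumptions on $e^{-V}$, and these are not necessary.
\item[(2)] The local inequalities compare $\mu$ with Lebesgue measure on a large ball. The oscillation of $V$ on that ball is then lost in the rate function.
\end{itemize}
We use no Lyapunov function, and work only with the masses
\[
m_r(x):=\mu(B(x,r)).
\]
The proofs have three main ingredients.
\begin{itemize}
\item[(1)] Two balls are compared through a third one that can be reached from both, whatever its $\mu$-mass. So the effective range of $\E$ in the Poincar\'e inequality is $2$ and not $1$ (Lemma \ref{L1}).
\item[(2)] Each small ball satisfies two local super Poincar\'e inequalities, and a single test function shows that the pair is optimal (Proposition \ref{P1} and Lemma \ref{L2}).
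\item[(3)] For large jumps, the same test function at a large scale gives a convolution inequality for $m_r$, which can be solved (Lemma \ref{L3}).
\end{itemize}

\subsection{Functional Inequalities for $\E$}
Write $A^\ell:=\{x:\dist(x,A)<\ell\}$.

\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\E$ satisfies the Poincar\'e inequality.
\item[(ii)] The form $\iint_{\{|x-y|\le1\}}(f(x)-f(y))^2\,dy\,\mu(dx)$ satisfies the Poincar\'e inequality.
\item[(iii)] There are $\ell\in(0,2)$ and $c>0$ such that $\mu(A^\ell)\ge(1+c)\mu(A)$ for every Borel set $A$ with $\mu(A)\le1/2$.
\item[(iv)] There are $\ell,\eta,R>0$ with $\ell+2\eta<2$, and $\theta>1$, $\kappa\in(0,1]$, $L\in\mathbb N$, with the following property. For every $|x|\ge R$ there are points $x_0=x,x_1,\dots,x_n$, $n\le L$, such that
\[
|x_i-x_{i-1}|\le\ell,\quad m_\eta(x_i)\ge\kappa m_\eta(x)\quad(1\le i\le n),\qquad m_\eta(x_n)\ge\theta m_\eta(x).
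\]
\end{itemize}
In particular, the validity of the Poincar\'e inequality does not depend on $\alpha$.
\end{theorem}

The super Poincar\'e inequality can be treated for a whole class of kernels at once. Let $\rho:(0,\infty)\to[0,\infty)$ be non-increasing, with $\rho(t)\asymp t^{-d-\alpha}$ on $(0,1]$ and $\int_1^\infty\rho(t)t^{d-1}dt<\infty$. Set
\[
D_{\rho,V}(f,f):=\frac12\iint(f(x)-f(y))^2\rho(|x-y|)\,dy\,\mu(dx).
\]
This class contains $\E$, $D_{\alpha,V}$, and the tempered forms with $\rho(t)=e^{-\delta t}t^{-d-\alpha}$. Whenever $\rho(r)>0$, define
\[
q_r(u):=\frac{\rho\big((|u|-2r)\vee r\big)}{\rho(r)},\qquad T_r(x):=\int q_r(x-y)\,\mu(dy).
\]
Call $x$ \emph{$(K,r)$-balanced} if $T_r(x)\le Km_r(x)$, and put
\[
\Theta_K(r):=\sup\big\{1/m_r(x):x\text{ is $(K,r)$-balanced}\big\},\qquad\sup\emptyset:=0.
\]

\begin{theorem}\label{T2}
$(1)$ There are constants $K_0$ and $C$, depending only on $d,\alpha,\rho$, such that the optimal rate function of $D_{\rho,V}$ satisfies
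\begin{equation}\label{two}
\frac12\,\beta_*(Cr^\alpha)\le\Theta_K(r)\le2K\,\beta_*\Big(\frac{r^\alpha}{CK}\Big),\qquad K\ge K_0,\quad0<r\le\frac15.
\end{equation}

$(2)$ $D_{\rho,V}$ satisfies the super Poincar\'e inequality if and only if $m_r(x)/T_r(x)\to0$ as $|x|\to\infty$ for every $r\in(0,1/5]$.

$(3)$ $\E$ satisfies the super Poincar\'e inequality if and only if
\begin{equation}\label{spc}
\lim_{|x|\to\infty}\frac{\mu(B(x,r))}{\mu(B(x,1+2r))}=0\qquad\text{for every }r\in(0,1/5].
\end{equation}
It satisfies the log-Sobolev inequality
\begin{equation}\label{lsi}
\mu(f^2\log f^2)-\mu(f^2)\log\mu(f^2)\le C'\E(f,f)
\end{equation}
for some $C'$ if and only if $\limsup_{r\to0}r^\alpha\log\Theta_{K_0}(r)<\infty$.
\end{theorem}

The next two corollaries express these criteria directly in terms of $V$.

\begin{corollary}\label{C1}
Let $\Delta_\ell(x):=V(x)-V(x-\ell x/|x|)$.
\begin{itemize}
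\item[(1)] If $\liminf_{|x|\to\infty}\Delta_\ell(x)>0$ for some $\ell\in(0,2)$, then $\E$ satisfies the Poincar\'e inequality.
\item[(2)] If $\Delta_\ell(x)\to\infty$ as $|x|\to\infty$ for some $\ell\in(0,1]$, then $\E$ satisfies the super Poincar\'e inequality.
\item[(3)] If the classical inequality $\Var_\mu(f)\le C\mu(|\nabla f|^2)$ holds, then $\E$ satisfies the Poincar\'e inequality.
\end{itemize}
\end{corollary}

\begin{corollary}\label{C2}
Let $\beta_*$ be the optimal rate function of $\E$, and put
\[
H(x):=\int_{B(0,1)}e^{V(x)-V(x+z)}dz,\qquad\Psi(t):=\sup\{e^{V(x)}:H(x)\le t\}.
\]
$(1)$ There is $C=C(d,\alpha)$ such that, for all small $s$,
\[
\beta_*(s)\le Cs^{-1-d/\alpha}\sup\{1/m_1(x):H(x)\le C/s\}.
\]
$(2)$ Suppose that for some $M\ge1$ and every $x$,
\begin{equation}\label{reg}
V\text{ is Lipschitz on $B(x,2)$ with constant }M\log(2+H(x)).
\end{equation}
Then there is $C$ such that, for all small $s$,
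\[
C^{-1}s^{-d/\alpha}\Psi\big(1/(Cs)\big)\le\beta_*(s)\le Cs^{-d/\alpha}\Psi(C/s).
\]
In this case \eqref{lsi} holds if and only if $V/(1+H)$ is bounded above.
\end{corollary}

The following examples are proved in Section \ref{S33}. Asymptotics refer to $s\to0$.

\begin{example}\label{X1}
(1) For $V(x)=|x|^\delta$ with $\delta>1$,
\[
\log\beta_*(s)\sim\big(\delta^{-1}\log(1/s)\big)^{\delta/(\delta-1)}.
\]
For $V(x)=|x|\log^\gamma(1+|x|)$ with $\gamma>0$, we have $\log\log\beta_*(s)\sim\log^{1/\gamma}(1/s)$.

(2) For $V(x)=\lambda|x|\log(1+|x|)$ with $\lambda>0$,
\[
\log\beta_*(s)\asymp s^{-1/\lambda}\big(\log(1/s)\big)^{1+(d+1)/(2\lambda)}.
\]
The log-Sobolev inequality \eqref{lsi} holds if and only if $\lambda>1$.

(3) Let $d=1$ and $\ell>0$. For $n\ell\le|x|<(n+1)\ell$, $n\ge0$, put $V(x)=n^2$ if $|x|-n\ell\le\ell/(n+2)$, and $V(x)=n^3$ otherwise. Then $\Delta_\ell(x)\to\infty$. The Poincar\'e inequality for $\E$ holds if and only if $\ell<2$, and the super Poincar\'e inequality holds if and only if $\ell\le1$.
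\end{example}

\begin{remark}
Since $\mathcal R\le e^{\Delta_1}$, Corollary \ref{C1} contains both criteria of \cite[Theorem 1.1]{CW}, with the constant in \eqref{old1} replaced by $1$. By Example \ref{X1}(3), neither range of $\ell$ in that corollary can be enlarged. Example \ref{X1}(1) identifies the constants left open in \cite[Example 1.2]{CW}. For the potential in Example \ref{X1}(2), the log-Sobolev inequality is obtained in \cite[Remark 3.8]{CW} for sufficiently large $\lambda$. In \cite{Gr}, statement (ii) of Theorem \ref{T1} is derived from a differential condition on $V$ that implies the classical Poincar\'e inequality. Corollary \ref{C1}(3) shows that the classical inequality itself is enough.
\end{remark}

\subsection{Functional Inequalities for $\D$}

\begin{theorem}\label{T3}
$(1)$ The following statements are equivalent.
\begin{itemize}
\item[(i)] $\D$ satisfies the Poincar\'e inequality.
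\item[(ii)] $D_{\alpha,V}$ satisfies the Poincar\'e inequality.
\item[(iii)] $\sup_{x}(1+|x|)^{d+\alpha}\mu(B(x,1))<\infty$.
\item[(iv)] There is $C$ such that, for all $f$,
\[
\int(f-\mu(f))^2\Big(1+\frac{e^{V(x)}}{(1+|x|)^{d+\alpha}}\Big)\mu(dx)\le C\D(f,f).
\]
\end{itemize}
$(2)$ $D_{\alpha,V}$ satisfies the super Poincar\'e inequality if and only if
\[
\lim_{|x|\to\infty}|x|^{d+\alpha}\mu(B(x,1))=0.
\]
\end{theorem}

\begin{example}\label{X2}
Let $V(x)=\frac{d+\varepsilon}2\log(1+|x|^2)$ with $\varepsilon>\alpha$. As $s\to0$, the optimal rate function of $D_{\alpha,V}$ satisfies
\[
\beta_*(s)\asymp s^{-\frac d\alpha-\frac{d+\varepsilon}{\varepsilon-\alpha}}.
\]
\end{example}

\begin{remark}
(1) Condition (iii) is strictly weaker than \eqref{old2}, and even allows unbounded densities. An example is $e^{-V}=(1+|x|)^{-d-\alpha}+\sum_{n\ge1}n\mathbf 1_{B(ne_1,2^{-n})}$.

(2) By the equivalence of (i) and (ii), removing the small jumps from $D_{\alpha,V}$ never destroys the Poincar\'e inequality.

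(3) For the measure in Example \ref{X2}, the rate obtained in \cite[Corollary 1.2]{WW} has exponent $\frac d\alpha+(2+\frac d\alpha)\frac{d+\varepsilon}{\varepsilon-\alpha}$. The same exponent appears in \cite{CW2,JW}. The example shows that it is not optimal.
\end{remark}

Section \ref{S2} contains the local inequalities. Section \ref{S3} proves the results of Section 1.1, and Section \ref{S4} those of Section 1.2. We write $\omega_d$ for the volume of the unit ball and
\[
k(u):=(1+|u|)^{-d-\alpha}.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $f$ or $x$. Each $m_r$ is continuous, strictly positive, and tends to $0$ at infinity.

\section{The Local Poincar\'e-type Inequalities}\label{S2}

Comparing averages over nearby balls is a standard device; see \cite[Proposition 2.3]{CW} and \cite[Section 2]{JW}. Here it is important that the constants do not involve $V$.

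\begin{lemma}\label{L1}
Let $\ell,\eta>0$ with $\ell+2\eta<2$. Put
\[
F(x):=\frac1{m_\eta(x)}\int_{B(x,\eta)}f\,d\mu,\qquad e_0(A):=\int_A\int_{B(y,1)}(f(y)-f(z))^2dz\,\mu(dy).
\]
There is $C=C(d,\ell,\eta)$ such that, whenever $|x-x'|\le\ell$,
\begin{gather}
\int_{B(x,\eta)}(f-F(x))^2d\mu\le Ce_0(B(x,\eta)),\label{loc1}\\
\big(m_\eta(x)\wedge m_\eta(x')\big)(F(x)-F(x'))^2\le C\big[e_0(B(x,\eta))+e_0(B(x',\eta))\big].\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
Let $W$ be the ball with centre $(x+x')/2$ and radius $1-\eta-\ell/2>0$, and let $f_W$ be the Lebesgue average of $f$ over $W$. Then $W\subset B(y,1)$ for all $y\in B(x,\eta)\cup B(x',\eta)$. By Jensen's inequality,
\[
\int_{B(x,\eta)}(f-F(x))^2d\mu+m_\eta(x)(F(x)-f_W)^2=\int_{B(x,\eta)}(f-f_W)^2d\mu\le\frac{e_0(B(x,\eta))}{|W|}.
\]
The same holds with $x'$ in place of $x$, and both assertions follow.
\end{proof}

For the rest of this section, $\rho$ is as in Theorem \ref{T2}, and constants depend only on $d,\alpha,\rho$. Since $q_r=1$ on $B(0,3r)$,
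\begin{equation}\label{mT}
m_r(x)\le m_{2r}(x)\le T_r(x).
\end{equation}

\begin{proposition}\label{P1}
Put $e(A):=\int\int_A(f(y)-f(z))^2\rho(|y-z|)\,dz\,\mu(dy)$, so that $e(\R^d)=2D_{\rho,V}(f,f)$. There is $C_1$ such that, for all $x\in\R^d$ and $0<r\le1/5$,
\begin{align}
\int_{B(x,r)}f^2d\mu&\le C_1r^\alpha e(B(x,4r))+\frac1{m_r(x)}\Big(\int_{B(x,r)}|f|\,d\mu\Big)^2,\label{lsp1}\\
\int_{B(x,r)}f^2d\mu&\le C_1r^\alpha e(B(x,4r))+\frac{3m_r(x)}{T_r(x)}\int q_r(x-y)f(y)^2\mu(dy).\label{lsp2}
\end{align}
\end{proposition}

\begin{proof}
Write $B=B(x,r)$ and $U=B(x,4r)$. For $w\in B$ and $z\in U$ we have $|w-z|<5r\le1$. Hence
\begin{equation}\label{near}
\frac1{\omega_dr^d}\int_B\int_U(f(w)-f(z))^2dz\,\mu(dw)\le\frac{e(U)}{\omega_dr^d\rho(5r)}\le Cr^\alpha e(U).
\end{equation}
Let $f_U$ be the Lebesgue average of $f$ over $U$. Then
\[
\int_Bf^2d\mu-\frac1{m_r(x)}\Big(\int_Bf\,d\mu\Big)^2=\min_{a\in\R}\int_B(f-a)^2d\mu\le\int_B(f-f_U)^2d\mu.
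\]
Jensen's inequality and \eqref{near} now give \eqref{lsp1}.

For \eqref{lsp2}, let $y\in\R^d$ and
\[
W_y:=U\cap B\big(y,(|x-y|-2r)\vee r\big).
\]
This set contains a ball of radius $r$. Its centre is $y$ if $|x-y|\le3r$, and $x+3r(y-x)/|y-x|$ otherwise. Averaging over $z\in W_y$ in
\[
f(w)^2\le3(f(w)-f(z))^2+3(f(z)-f(y))^2+3f(y)^2
\]
gives
\[
f(w)^2\le\frac3{\omega_dr^d}\int_U(f(w)-f(z))^2dz+\frac3{\omega_dr^d}\int_{W_y}(f(z)-f(y))^2dz+3f(y)^2.
\]
Integrate in $y$ against the probability measure $T_r(x)^{-1}q_r(x-y)\mu(dy)$, and in $w\in B$ against $\mu$. The first term is bounded by \eqref{near}, and the third gives the last term of \eqref{lsp2}. For $z\in W_y$, monotonicity of $\rho$ gives $q_r(x-y)\le\rho(|y-z|)/\rho(r)$. So by \eqref{mT} the second term contributes at most
\[
\frac{m_r(x)}{T_r(x)}\cdot\frac{3e(U)}{\omega_dr^d\rho(r)}\le Cr^\alpha e(U).\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
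Let $\phi(y):=1\wedge(2-|y-x|/r)^+$. Then
\[
\mu(\phi^2)\ge m_r(x),\qquad\mu(\phi)^2\le m_{2r}(x)\mu(\phi^2),\qquad D_{\rho,V}(\phi,\phi)\le C_2r^{-\alpha}T_r(x)
\]
for all $x$ and $0<r\le1$. If $\rho(t)=t^{-d-\alpha}$, this holds for all $r>0$.
\end{lemma}

\begin{proof}
The first bound is clear, and the second is the Cauchy--Schwarz inequality. Put $G(y):=\int(\phi(y)-\phi(z))^2\rho(|y-z|)\,dz$. If $|y-x|\le3r$, then $q_r(x-y)=1$ and
\[
G(y)\le\int\big(1\wedge|z|^2/r^2\big)\rho(|z|)\,dz\le Cr^{-\alpha}.
\]
If $|y-x|>3r$, then $\phi(y)=0$ and
\[
G(y)\le\omega_d(2r)^d\rho(|x-y|-2r)\le Cr^{-\alpha}q_r(x-y).
\]
Integrating against $\mu$ gives the third bound.
\end{proof}

\section{Functional Inequalities for Dirichlet Forms with Finite Range Jumps}\label{S3}

\subsection{The Poincar\'e Inequality}
Testing a Poincar\'e inequality on a function of the distance to a set goes back to Gromov and Milman \cite{GM}. The idea that a geometric gain in density absorbs the growth of volume, used in the last step below, also underlies \cite{Gr}.

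\begin{proof}[Proof of Theorem \ref{T1}]
(ii)$\Rightarrow$(i) holds because $|x-y|^{-d-\alpha}\ge1$ when $|x-y|\le1$.

\smallskip
(i)$\Rightarrow$(iii). Let $C_P$ be the Poincar\'e constant, let $\delta\in(0,1/4)$, and put $\ell=2-\delta$. For a non-empty Borel set $A$ with $\mu(A)\le1/2$, set
\[
f:=1\wedge\delta^{-1}\big(1-\delta-\dist(\cdot,A)\big)^+,\qquad b:=\mu(A^\ell\setminus A),
\]
and let $G(x):=\frac12\int_{B(x,1)}(f(x)-f(y))^2|x-y|^{-d-\alpha}dy$. For some $C_0=C_0(d,\alpha)$, the following three bounds hold.
\begin{itemize}
\item If $x\in A$, then $f=1$ on $B(x,1-2\delta)$, so $G(x)\le C_0\delta$.
\item If $x\notin A^\ell$, then $f=0$ on $B(x,1)$, so $G(x)=0$.
\item Everywhere $G\le C_0\delta^{-2}$, since $f$ is $\delta^{-1}$-Lipschitz.
\end{itemize}
As $f=1$ on $A$ and $f=0$ off $A^\ell$,
\begin{equation}\label{var}
\Var_\mu(f)\ge\mu(A)\big(1-\mu(A)-b\big)\ge\tfrac12\mu(A)-b.
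\end{equation}
Thus $\frac12\mu(A)-b\le C_PC_0(\delta\mu(A)+\delta^{-2}b)$. Fixing $\delta$ with $C_PC_0\delta\le1/4$ gives $b\ge c\mu(A)$, with $c>0$ independent of $A$.

\smallskip
(iii)$\Rightarrow$(iv). Suppose that (iii) holds with constants $\ell_0$ and $c$. Put $\eta=(2-\ell_0)/5$ and $\ell=\ell_0+2\eta$, so that $\ell+2\eta<2$. Write $m=m_\eta$.

The open balls of radius $\eta$ centred on the lattice $\Lambda=(\eta/\sqrt d)\mathbb Z^d$ cover $\R^d$. Let $N(n)$ be the number of points of $\Lambda$ of norm at most $2n$. It grows polynomially, so we can choose $L$, then $\kappa$ and $R$, such that
\[
(1+c/2)^L>2N(L),\qquad\kappa=1\wedge\frac c{2N(L)},\qquad m_{2L+1}(x)\le\frac12\quad\text{for }|x|\ge R.
\]

Fix $|x|\ge R$. Consider chains in $(x+\Lambda)\cap\{m\ge\kappa m(x)\}$ that start at $x$ and have steps of length at most $\ell$. Let $S_n$ be the set of endpoints of such chains with at most $n$ steps, and let $A_n:=\bigcup_{z\in S_n}B(z,\eta)$. For $n\le L$ we have $m(x)\le\mu(A_n)\le1/2$.

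Let $n<L$ and $y\in A_n^{\ell_0}$. Choose $z\in x+\Lambda$ with $|y-z|<\eta$. Then $\dist(z,S_n)<\ell$. Hence $|z-x|\le2L$, and either $z\in S_{n+1}$ or $m(z)<\kappa m(x)$. It follows that
\[
(1+c)\mu(A_n)\le\mu(A_n^{\ell_0})\le\mu(A_{n+1})+N(L)\kappa m(x)\le\mu(A_{n+1})+\frac c2\mu(A_n).
\]
Therefore $\mu(A_L)\ge(1+c/2)^Lm(x)>2N(L)m(x)$. Since $S_L$ has at most $N(L)$ points, one of them satisfies $m(z)>2m(x)$. This is (iv) with $\theta=2$.

\smallskip
(iv)$\Rightarrow$(ii). Write $m=m_\eta$, let $F$ and $e_0$ be as in Lemma \ref{L1}, and put $E:=e_0(\R^d)$. The function $m$ is bounded below on $B(0,R)$. Applying \eqref{loc2} along a segment, we get
\begin{equation}\label{core}
(F(z)-F(0))^2\le CE,\qquad|z|<R.
\end{equation}
For $|y|\ge R$, let $y^+$ be the endpoint of a chain from $y$ given by (iv). Then $|y^+-y|\le2L$ and $m(y^+)\ge\theta m(y)$. Applying \eqref{loc2} along the chain gives
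\begin{equation}\label{step}
m(y)(F(y)-F(y^+))^2\le Ce_0(B(y,2L+1)).
\end{equation}

Given $x$, put $y_0=x$, and $y_{j+1}=y_j^+$ as long as $|y_j|\ge R$. Since $\theta^jm(x)\le m(y_j)\le1$, the process stops at some $y_J\in B(0,R)$. Set $R_j:=2L(j+1)+1$. By \eqref{step},
\[
m(x)(F(y_j)-F(y_{j+1}))^2\le C\theta^{-j}e_0(B(x,R_j)),\qquad j<J.
\]
The Cauchy--Schwarz inequality with weights $\theta^{-j/2}$ gives
\[
m(x)(F(x)-F(y_J))^2\le C\sum_{j\ge0}\theta^{-j/2}e_0(B(x,R_j)).
\]
Together with \eqref{loc1} and \eqref{core}, this shows that for every $x\in\R^d$,
\[
\int_{B(x,\eta)}(f-F(0))^2d\mu\le C\sum_{j\ge0}\theta^{-j/2}e_0(B(x,R_j))+Cm(x)E.
\]
The chains no longer appear, and we integrate with respect to $dx$. By Fubini's theorem,
\[
\omega_d\eta^d\int(f-F(0))^2d\mu\le C\omega_d\Big(\sum_{j\ge0}\theta^{-j/2}R_j^d+\eta^d\Big)E.
\]
The series converges, so $\Var_\mu(f)\le CE$.
\end{proof}

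\subsection{The Super Poincar\'e Inequality}
Deciding a compactness property by testing small balls near infinity is in the spirit of Molchanov's criterion for Schr\"odinger operators; see \cite{MS}. No capacities are needed here.

For the log-Sobolev inequality we use two known facts about a conservative symmetric Dirichlet form $Q$ on a probability space. They apply to the closure of $\E$.
\begin{itemize}
\item[(F1)] The defective inequality $\mu(f^2\log f^2)\le C'Q(f,f)+C''$, for $\mu(f^2)=1$, holds for some $C',C''$ if and only if $\beta_*(s)\le\exp(c(1+s^{-1}))$ for some $c$ and all $s>0$ \cite[Corollary 3.3.4]{W}.
\item[(F2)] The defective inequality and the Poincar\'e inequality together imply the log-Sobolev inequality \cite[Theorem 5.1.8]{W}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) For $0<r\le1/5$,
\[
\int q_r(u)\,du=\omega_d(3r)^d+\frac{d\omega_d}{\rho(r)}\int_r^\infty\rho(t)(t+2r)^{d-1}dt\le Cr^d.
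\]
Hence $K_0:=6\sup_{r\le1/5}(\omega_dr^d)^{-1}\int q_r(u)\,du$ is finite.

Let $K\ge K_0$. To prove the first inequality in \eqref{two} we may assume that $\Theta_K(r)<\infty$. Use \eqref{lsp1} if $x$ is $(K,r)$-balanced, and \eqref{lsp2} otherwise. In both cases,
\begin{align*}
\int_{B(x,r)}f^2d\mu\le{}&C_1r^\alpha e(B(x,4r))+\Theta_K(r)\mu(|f|)\int_{B(x,r)}|f|\,d\mu\\
&+\frac3K\int q_r(x-y)f(y)^2\mu(dy).
\end{align*}
Integrating against $(\omega_dr^d)^{-1}dx$ gives
\[
\mu(f^2)\le2\cdot4^dC_1r^\alpha D_{\rho,V}(f,f)+\Theta_K(r)\mu(|f|)^2+\tfrac12\mu(f^2).
\]
Thus $\beta_*(4^{d+1}C_1r^\alpha)\le2\Theta_K(r)$.

Conversely, let $x$ be $(K,r)$-balanced, let $\phi$ be as in Lemma \ref{L2}, and put $s=r^\alpha/(2C_2K)$. Then $sD_{\rho,V}(\phi,\phi)\le\frac12m_r(x)\le\frac12\mu(\phi^2)$. By Lemma \ref{L2} and \eqref{mT},
\[
\beta_*(s)\ge\frac{\mu(\phi^2)}{2\mu(\phi)^2}\ge\frac1{2m_{2r}(x)}\ge\frac1{2Km_r(x)}.
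\]
Take the supremum over such $x$. Since $\beta_*$ is non-increasing, \eqref{two} holds with $C=(4^{d+1}C_1)\vee(2C_2)$.

(2) Suppose that $m_r/T_r\to0$ for every $r\le1/5$. Then the set of $(K_0,r)$-balanced points is bounded, so $\Theta_{K_0}(r)<\infty$. By \eqref{two} and monotonicity, $\beta_*$ is finite everywhere.

If the condition fails for some $r$, then for some $K\ge K_0$ there is a sequence of $(K,r)$-balanced points tending to infinity. Along it $m_r\to0$. Hence $\Theta_K(r)=\infty$, and $\beta_*(r^\alpha/(CK))=\infty$.

(3) For $\rho(t)=t^{-d-\alpha}\mathbf 1_{\{t\le1\}}$ and $r\le1/5$,
\begin{equation}\label{Tm}
r^{d+\alpha}m_{1+2r}(x)\le T_r(x)\le m_{1+2r}(x).
\end{equation}
So the first assertion follows from (2).

Next, \eqref{spc} implies the Poincar\'e inequality. Indeed, $B(x,6/5)$ is covered by $N=N(d)$ balls of radius $1/10$ with centres in $B(x,6/5)$. For large $|x|$, \eqref{spc} gives $m_{6/5}(x)\ge2Nm_{1/10}(x)$, so one of these balls has mass at least $2m_{1/10}(x)$. Thus Theorem \ref{T1}(iv) holds with $L=1$, $\ell=6/5$ and $\eta=1/10$.

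By (F1) and (F2), it follows that \eqref{lsi} is equivalent to
\begin{equation}\label{lsb}
\limsup_{s\to0}s\log\beta_*(s)<\infty.
\end{equation}
By \eqref{two}, this is the stated condition.
\end{proof}

\subsection{Explicit Criteria and Examples}\label{S33}

\begin{proof}[Proof of Corollary \ref{C1}]
On $\{|z|>\ell\}$, the map $\tau(z)=z-\ell z/|z|$ is injective. Its derivative has norm at most $1$ and determinant $(1-\ell/|z|)^{d-1}$. For $|x|>\ell+\eta$ we therefore have $\tau(B(x,\eta))\subset B(\tau(x),\eta)$, and
\begin{equation}\label{push}
m_\eta(\tau(x))\ge\int_{B(x,\eta)}e^{\Delta_\ell(z)}(1-\ell/|z|)^{d-1}\mu(dz).
\end{equation}
In case (1), take $\eta<1-\ell/2$. Then \eqref{push} gives Theorem \ref{T1}(iv) with $L=1$ and $x_1=\tau(x)$. In case (2), take $\eta=r$. Since $B(\tau(x),r)\subset B(x,1+2r)$, \eqref{push} gives \eqref{spc}.

For (3), let $\mu(A)\le1/2$, $f=(1-\dist(\cdot,A))^+$ and $b=\mu(A^1\setminus A)$. Then $|\nabla f|\le\mathbf 1_{A^1\setminus A}$ almost everywhere. As in \eqref{var}, $\frac12\mu(A)-b\le\Var_\mu(f)\le Cb$. This is Theorem \ref{T1}(iii) with $\ell=1$.
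\end{proof}

We shall use the elementary bounds
\begin{equation}\label{elem}
\tfrac14(r+|u|)\le(|u|-2r)\vee r\le r+|u|.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C2}]
(1) Let $x$ be $(K_0,r)$-balanced. Choose $x'\in B(x,r)$ with $C_Ve^{-V(x')}\omega_dr^d\ge m_r(x)$. By \eqref{Tm},
\[
m_1(x')\le m_{1+2r}(x)\le K_0r^{-d-\alpha}m_r(x).
\]
Since $H=C_V^{-1}e^Vm_1$, we obtain
\begin{equation}\label{xp}
H(x')\le K_0\omega_dr^{-\alpha},\qquad\frac1{m_r(x)}\le\frac{K_0r^{-d-\alpha}}{m_1(x')}.
\end{equation}
Now apply the first inequality in \eqref{two}.

(2) Let $x$ and $x'$ be as above. By \eqref{reg} and \eqref{xp}, for small $r$ the function $V$ is $r^{-1}$-Lipschitz on $B(x',2)$. Hence $m_r(x)\ge cr^de^{-V(x')}$, and
\[
\Theta_{K_0}(r)\le Cr^{-d}\Psi(K_0\omega_dr^{-\alpha}).
\]
By \eqref{two}, this gives the upper bound.

For the lower bound, let $x$ satisfy $H(x)\le r^{-\alpha}$. Then $V$ is $\Lambda$-Lipschitz on $B(x,2)$, where $\Lambda:=M\log(2+r^{-\alpha})$. Take $r$ so small that $2M\le\Lambda\le1/r$. Then $m_r(x)\asymp r^de^{-V(x)}$. By \eqref{elem},
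\[
T_r(x)\le Ce^{-V(x)}\int_{|z|<1+2r}k(z/r)\,e^{V(x)-V(x+z)}dz.
\]
We split the integral into three parts.
\begin{itemize}
\item The region $|z|\le1/\Lambda$ contributes at most $e\|k\|_1r^d$.
\item The region $1/\Lambda<|z|\le1/(2M)$ contributes at most
\[
Cr^{d+\alpha}\Lambda^\alpha e^{\Lambda/(2M)}=Cr^{d+\alpha}\Lambda^\alpha(2+r^{-\alpha})^{1/2}\le Cr^d.
\]
\item On the remaining region, $k(z/r)\le(2Mr)^{d+\alpha}$. Substituting $z=(1+2r)z'$ bounds its contribution by
\[
(2Mr)^{d+\alpha}(1+2r)^de^{2r\Lambda}H(x)\le Cr^d.
\]
\end{itemize}
So $x$ is $(K,r)$-balanced for some $K\ge K_0$ independent of $x$ and $r$. Hence $\Theta_K(r)\ge cr^{-d}\Psi(r^{-\alpha})$, and \eqref{two} gives the lower bound.

Finally, the two bounds show that \eqref{lsb} holds if and only if $\log\Psi(t)\le Ct$ for some $C$ and all large $t$. This is equivalent to $V\le C'(1+H)$ for some $C'$.
\end{proof}

\begin{proof}[Proof of Example \ref{X1}]
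In (1) and (2), $V(x)=v(|x|)$ is locally Lipschitz, $v'(t)\to\infty$, and $v'(t+u)/v'(t)\to1$ uniformly in $|u|\le2$. By the mean value theorem, $\log H(x)\le(1+o(1))v'(|x|)$. For each $\epsilon\in(0,1)$, the set $\{z\in B(0,1):|x+z|\le|x|-1+\epsilon\}$ contains a ball of radius $\epsilon/2$. Integrating over this set gives $\log H(x)\ge(1-\epsilon-o(1))v'(|x|)$. Thus
\[
\log H(x)\sim v'(|x|),\qquad|x|\to\infty,
\]
and \eqref{reg} holds.

(1) In the first case $v'(t)=\delta t^{\delta-1}$, so $\log\Psi(t)\sim(\delta^{-1}\log t)^{\delta/(\delta-1)}$. In the second, $v'(t)\sim\log^\gamma t$, so $\log\log\Psi(t)\sim\log^{1/\gamma}t$. In both cases $\log\Psi(t)/\log t\to\infty$, and Corollary \ref{C2}(2) gives the assertions.

(2) As $|x|\to\infty$, the Hessian of $V$ tends to $0$ and $|\nabla V(x)|=\lambda\log|x|+O(1)$. For $p\in\R^d$ with $|p|\ge1$,
\[
\int_{B(0,1)}e^{p\cdot z}dz=\omega_{d-1}\int_{-1}^1e^{|p|t}(1-t^2)^{(d-1)/2}dt\asymp e^{|p|}|p|^{-(d+1)/2}.
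\]
Hence $H(x)\asymp|x|^\lambda(\log|x|)^{-(d+1)/2}$, and so
\[
\log\Psi(t)\asymp t^{1/\lambda}(\log t)^{1+(d+1)/(2\lambda)}.
\]
Moreover, $V/(1+H)$ is bounded exactly when $\lambda>1$. Corollary \ref{C2}(2) applies again.

(3) For $n\ell\le|x|<(n+1)\ell$ and large $n$, we have $\Delta_\ell(x)\ge2n-1$. The positive assertions thus follow from Corollary \ref{C1}.

Let $I_n=[n\ell,n\ell+\ell/(n+2)]$, and fix $t<\ell$. For large $n$,
\[
\mu(I_n^t\setminus I_n)\le Ce^{-(n-1)^3}=o(\mu(I_n)).
\]
If $\ell\ge2$, this contradicts Theorem \ref{T1}(iii). If $\ell>1$, choose $r\le1/5$ with $1+2r<\ell$. Then $m_r(n\ell)/m_{1+2r}(n\ell)\to1$, so \eqref{spc} fails.
\end{proof}

\section{Functional Inequalities for Non-local Dirichlet Forms with Large Jumps}\label{S4}

In this section $\rho(t)=t^{-d-\alpha}$. By \eqref{elem},
\begin{equation}\label{qk}
k(u/r)\le q_r(u)\le4^{d+\alpha}k(u/r),\qquad r>0.
\end{equation}
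Put $g_r(u):=m_r(ru)$. For $z\in B(y,r)$ we have $k((x-y)/r)\le2^{d+\alpha}k((x-z)/r)$. Averaging over $z$ and integrating against $\mu(dy)$ gives
\begin{equation}\label{conv}
\int k\Big(\frac{x-y}r\Big)\mu(dy)\le2^{d+\alpha}\omega_d^{-1}(k*g_r)(x/r).
\end{equation}
One of $|v|$ and $|u-v|$ is always at least $|u|/2$. Therefore
\begin{equation}\label{kk}
k*k\le C_*k,\qquad\|k\|_1\le C_*,\qquad\text{where }C_*:=2^{d+\alpha+1}\|k\|_1.
\end{equation}
The iteration in the next proof is the one familiar from Kesten's bound for subexponential distributions.

\begin{lemma}\label{L3}
Suppose that $\mu(f^2)\le aD_{\alpha,V}(f,f)+b\mu(|f|)^2$ for some $a,b>0$ and all $f$. Then $m_1\le Ck$.
\end{lemma}

\begin{proof}
Fix $r\ge1$ so large that $\epsilon:=2aC_28^{d+\alpha}\omega_d^{-1}r^{-\alpha}$ satisfies $\epsilon C_*\le1/2$. For $x$ outside a bounded set, $bm_{2r}(x)\le1/2$. For such $x$, apply the hypothesis to the function $\phi$ of Lemma \ref{L2}. With \eqref{qk} and \eqref{conv}, this gives
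\[
m_r(x)\le2aC_2r^{-\alpha}T_r(x)\le\epsilon\,(k*g_r)(x/r).
\]
Since $g_r\le1$, and $k$ is bounded below on bounded sets, there is a constant $A$ such that
\[
g_r\le\epsilon\,k*g_r+Ak\qquad\text{on }\R^d.
\]
Starting from $g_r\le1$ and using \eqref{kk}, we get by induction that $g_r\le2Ak+2^{-n}$ for all $n\ge0$. Hence
\[
m_1(x)\le m_r(x)\le2Ak(x/r)\le2Ar^{d+\alpha}k(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, and (ii)$\Rightarrow$(iii) follows from Lemma \ref{L3}. It remains to prove (iii)$\Rightarrow$(iv).

Let $B_1=B(0,1)$ and $B_2=B(5e_1,1)$. Let $a_i$ be the $\mu$-average of $f$ over $B_i$, and let $U_i=\{z:\dist(z,B_i)>1\}$. For $x\in B_i$ and $z\in U_i$ we have $1<|x-z|\le6(1+|z|)$. By Jensen's inequality,
\[
\int_{U_i}(f(z)-a_i)^2k(z)\,dz\le\frac{2\cdot6^{d+\alpha}}{\mu(B_i)}\D(f,f),\qquad i=1,2.
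\]
Since $U_1\cap U_2$ has positive Lebesgue measure, it follows that $(a_1-a_2)^2\le C\D(f,f)$. Since $U_1\cup U_2=\R^d$, we conclude that
\begin{equation}\label{wt}
\int(f(z)-a_1)^2k(z)\,dz\le C\D(f,f).
\end{equation}

Next, for every $x$,
\[
(f(x)-a_1)^2\le C\int_{\{1<|x-z|<2\}}\big[(f(x)-f(z))^2+(f(z)-a_1)^2\big]dz.
\]
By (iii) and a covering argument, $m_2\le Ck$. Integrating against $\mu(dx)$ and using \eqref{wt}, we get
\begin{equation}\label{unw}
\int(f-a_1)^2d\mu\le C\D(f,f)+C\int(f(z)-a_1)^2m_2(z)\,dz\le C\D(f,f).
\end{equation}
In particular, $(\mu(f)-a_1)^2\le C\D(f,f)$. As $k$ is integrable, $a_1$ may be replaced by $\mu(f)$ in \eqref{wt} and \eqref{unw}. These two inequalities together give (iv).

(2) Fix $r\le1/5$. Restricting the integral that defines $T_r$ to $B(0,1)$ and using \eqref{qk}, we find
\begin{equation}\label{Tlow}
T_r(x)\ge cr^{d+\alpha}k(x).
\end{equation}
If $m_1=o(k)$ at infinity, then $m_r/T_r\to0$. The super Poincar\'e inequality follows from Theorem \ref{T2}(2).

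Conversely, assume the super Poincar\'e inequality. Lemma \ref{L3} gives $m_1\le Ck$. By \eqref{qk}, \eqref{conv} with $r=1$, and \eqref{kk},
\[
T_{1/5}(x)\le4^{d+\alpha}\int k(x-y)\,\mu(dy)\le C(k*m_1)(x)\le Ck(x).
\]
Theorem \ref{T2}(2) now gives $m_{1/5}=o(k)$. Covering a unit ball by balls of radius $1/5$, we obtain $m_1=o(k)$.
\end{proof}

\begin{proof}[Proof of Example \ref{X2}]
Uniformly in $x$ and $r\le1/5$, we have $m_r(x)\asymp r^d(1+|x|)^{-d-\varepsilon}$. On the set $\{y:|y-x|\le(1+|x|)/2\}$, the density of $\mu$ is comparable to $(1+|x|)^{-d-\varepsilon}$. Off this set, $q_r(x-y)\le Cr^{d+\alpha}k(x)$. Together with \eqref{mT} and \eqref{Tlow}, this gives
\[
\frac{T_r(x)}{m_r(x)}\asymp1+r^\alpha(1+|x|)^{\varepsilon-\alpha}.
\]
Fix a sufficiently large $K\ge K_0$. Then every $x$ with $(1+|x|)^{\varepsilon-\alpha}\le r^{-\alpha}$ is $(K,r)$-balanced, and every $(K,r)$-balanced point satisfies $(1+|x|)^{\varepsilon-\alpha}\le Cr^{-\alpha}$. Hence
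\[
\Theta_K(r)\asymp r^{-d-\alpha(d+\varepsilon)/(\varepsilon-\alpha)},
\]
and the assertion follows from \eqref{two}.
\end{proof}

\end{document}
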